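# Optimal moment bounds for linear systems with bounded inputs and unbounded noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can bounded inputs keep a stabilizable linear system mean-square bounded under unbounded noise when its matrix has nontrivial Jordan blocks on the unit circle? We answer this open question completely. For every $r\ge2$, every input bound and every ambiguity set of zero-mean noise laws, we determine the smallest achievable $r$-th moment of the state, up to factors depending only on the system matrices and $r$. One explicit, static, Lipschitz feedback attains it for all $r$ at once. If the largest Jordan block on the unit circle has size $m$, then $2m+1$ moments of i.i.d. noise suffice for mean-square boundedness, and this exponent is sharp.

## 1. The problem and previous results

Consider

$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_t\in\mathbb R^n,\quad |u_t|\le\varepsilon, \tag{1}$$

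where $(A,B)$ is stabilizable and the noise has mean zero. When can one achieve $\sup_t\mathbb E|x_t|^2<\infty$?

Without noise, bounded feedback can stabilize (1) globally exactly when the spectral radius satisfies $\rho(A)\le1$ [1]. With nondegenerate unbounded noise, $\rho(A)>1$ rules out mean-square boundedness [3]. The case $\rho(A)<1$ is trivial. For $\rho(A)=1$, the following is known.

* Suppose $A$ is *Lyapunov stable*, so all Jordan blocks on the unit circle have size one. Ramponi et al. [2] obtained mean-square boundedness for bounded fourth noise moments and sufficiently large $\varepsilon$, using the drift theorem of [7]. They conjectured that bounded variance, any $\varepsilon>0$ and a stationary feedback suffice.
* In that setting, Chatterjee, Ramponi, Hokayem and Lygeros [3] removed the restriction on $\varepsilon$ with a finite-memory policy. Ganguly and Chatterjee [6] removed it by another method.
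* Mishra, Chatterjee and Quevedo [5] treated output feedback. They describe Lyapunov stable systems as the largest class known to be stabilizable in this sense.
* Stoorvogel, Saberi and Weiland [8] announced bounded-variance results for systems that can be stabilized without noise. According to [2], conclusive proofs were still missing even for Lyapunov stable $A$.

The case of nontrivial Jordan blocks, which includes the double integrator, is stated as an open problem in [4, §3], following [3].

Our use of ambiguity sets and tubes comes from the ambiguity tube framework of Wu, Villanueva and Houska [9], which was developed for compact state spaces. They make the value of a receding-horizon problem a supermartingale for every noise law in an ambiguity set. They also enclose the possible state laws in a tube ordered by test functions. Our estimates for each Jordan block take a similar form, and we show that the resulting enclosure is tight up to constants. No theorem of [9] is used.

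## 2. Results

Throughout, $(A,B)$ is stabilizable, $\rho(A)\le1$, $r\ge2$, and $x_0$ is deterministic.

**Coordinates.** Index the Jordan blocks on the unit circle by $i$, with eigenvalues $\lambda_i$ and sizes $m_i$. Fix rescaled Jordan chains

$$Av_{ij}=\lambda_i(v_{ij}+v_{i,j+1}),\qquad 1\le j\le m_i,\quad v_{i,m_i+1}=0 .$$

Choose them real for real $\lambda_i$, and in conjugate pairs otherwise. Write $x=x^{\rm s}+\sum x_{ij}v_{ij}$, with $x^{\rm s}$ in the stable subspace, and put $x^i=(x_{ij})_j\in\mathbb C^{m_i}$. Then $(Ax)^i=\lambda_i(I+N)x^i$, where $(Nz)_1=0$ and $(Nz)_j=z_{j-1}$. For the double integrator, $j=1$ is velocity and $j=2$ is position.

**Noise and policies.** An *ambiguity set* $\Omega$ is a nonempty set of zero-mean laws on $\mathbb R^n$. Noise is *admissible* for a filtration $(\mathcal F_t)$ if $w_t$ is $\mathcal F_{t+1}$-measurable and its conditional law given $\mathcal F_t$ lies in $\Omega$ almost surely. Write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. A *policy* chooses $|u_t|\le\varepsilon$ as a function of the whole past and of independent randomness. Define

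$$\mu=\sup_{\omega\in\Omega}\int|w|^r d\omega,\qquad \sigma_{ij}^2=\sup_{\omega\in\Omega}\int|w_{ij}|^2d\omega,\qquad H_{ij}(s)=\sup_{\omega\in\Omega}\omega(|w_{ij}|>s).$$

Put $\mathbb EW_{ij}^p:=\int_0^\infty ps^{p-1}H_{ij}(s)\,ds$. When $\Omega$ is a single law, this is $\mathbb E|w_{ij}|^p$. Finally, let

$$\Gamma_r=\mu+\varepsilon^r\sum_{i}\sum_{j=1}^{m_i}\left[\Big(\frac{\sigma_{ij}}{\varepsilon}\Big)^{\frac{2rm_i}{2j-1}}+\mathbb E\Big(\frac{W_{ij}}{\varepsilon}\Big)^{\frac{rm_i+1}{j}}\right]\in[0,\infty]. \tag{2}$$

**Theorem 1.** There are $c,C>0$, depending only on $A$, $B$, $r$ and the chosen chains, such that the following hold for all $\varepsilon>0$ and all $\Omega$.

**(a)** Suppose all $\sigma_{ij}$ are finite. There is a globally Lipschitz feedback $u=\kappa(x)$ with $|\kappa|\le\varepsilon$ that makes the noise-free system globally asymptotically stable and satisfies

$$\mathbb E|x_t|^r\le C\,\Gamma_r+\delta_t(x_0)$$

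for every admissible noise. Here $\delta_t(x_0)$ is finite and deterministic, tends to $0$ as $t\to\infty$, and vanishes if $x_0=0$. The feedback does not depend on $r$, and depends on $\Omega$ only through the $\sigma_{ij}$.

**(b)** There are laws $\omega_t\in\Omega$ such that, for independent $w_t\sim\omega_t$, every policy and every $x_0$ give

$$\limsup_{t\to\infty}\mathbb E|x_t|^r\ge c\,\Gamma_r .$$

This includes the case $\Gamma_r=\infty$.

Thus the $r$-th moment can be kept bounded if and only if $\Gamma_r<\infty$. To my knowledge, both this criterion and the two-sided estimate are new even for Lyapunov stable systems.

**Corollary 2.** Let $\rho(A)=1$, let $m=\max_i m_i$, and let $\varepsilon>0$ be arbitrary.

1. For i.i.d. zero-mean noise, $\sup_t\mathbb E|x_t|^r<\infty$ is achievable if and only if $\mathbb E|w|^r<\infty$ and $\mathbb E|w_{ij}|^{(rm_i+1)/j}<\infty$ for all $i,j$. In particular $\mathbb E|w|^{rm+1}<\infty$ suffices, and for no $(A,B)$ can this exponent be lowered.
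2. A uniform bound on the conditional $p$-th moments of martingale-difference noise guarantees achievability if and only if $p>rm+1$.
3. For fixed nondegenerate i.i.d. Gaussian noise, the optimal value of $\limsup_t\mathbb E|x_t|^r$ has order $\varepsilon^{-r(2m-1)}$ as $\varepsilon\to0$.
4. Suppose only $y_t=C_0x_t+n_t$ is observed, with $(A,C_0)$ detectable. Let $(w_t)$ and $(n_t)$ be independent i.i.d. centered Gaussian sequences, with $n_t$ nondegenerate. Then output feedback can keep all moments of $x_t$ bounded.

For example, a double integrator with i.i.d. velocity noise of variance $\sigma^2$ has optimal mean-square cost of order

$$\sigma^2+\sigma^8/\varepsilon^6+\mathbb E|w|^5/\varepsilon^3 .$$

The conjecture of [2] is false with bounded variance alone, already for $x_{t+1}=x_t+u_t+w_t$. It becomes true with three moments for i.i.d. noise, or with bounded $p$-th moments, $p>3$, for independent noise.

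**Normalization.** Theorem 1 is invariant under a common scaling of $x,u,w,\varepsilon$. We therefore take $\varepsilon=\varepsilon_0$, a constant depending only on $(A,B)$ that is fixed in Section 4. With $q_i=rm_i$, we may then replace $\Gamma_r$ by

$$\Gamma=\mu+\sum_{i,j}\Big(\sigma_{ij}^{2q_i/(2j-1)}+\mathbb EW_{ij}^{(q_i+1)/j}\Big). \tag{3}$$

Constants $c,C$ may change from line to line. In Sections 3 and 4 they do not depend on $r$.

## 3. One Jordan chain

This section uses Korobov's controllability function [10]. Fix the chain length $m$. Let

$$D_s=\operatorname{diag}(s,\dots,s^m),\quad \Lambda=\operatorname{diag}(1,\dots,m),\quad g(t)=e^{-tN}e_1,\quad G=\int_0^\infty e^{-t}gg^\top dt .$$

Since $g_j(t)=(-t)^{j-1}/(j-1)!$, the matrix $G$ is positive definite. Integration by parts gives

$$G+NG+GN^\top=e_1e_1^\top,\qquad \Lambda G+G\Lambda=\int_0^\infty(1+t)e^{-t}gg^\top dt>0 .$$

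Hence $P=G^{-1}$ and $F=N-e_1e_1^\top P$ satisfy

$$PF+F^\top P\le-P,\qquad P\Lambda+\Lambda P>0. \tag{4}$$

For $z\in\mathbb C^m$ put $|z|_s^2=(D_s^{-1}z)^*P(D_s^{-1}z)$. We have $D_s^{-1}ND_s=N/s$. So for $s\ge1$,

$$|z|_s\le C|z|/s,\qquad |Nz|_s\le C|z|_s/s .$$

Differentiate $\log|z|_s$ with respect to $\log s$ and use (4). This gives constants $\alpha>0$ and $\beta\ge1$ such that

$$(s'/s)^\alpha|z|_{s'}\le|z|_s\le(s'/s)^\beta|z|_{s'}\qquad(0<s\le s'). \tag{5}$$

For $z\neq0$, let $\tau(z)$ be the unique $s$ with $|z|_s=1$, and put $\tau(0)=0$. By the implicit function theorem, $\tau$ is smooth away from $0$, as a function of real variables. It is invariant under conjugation and under multiplication by unit scalars. It satisfies $\tau(D_sz)=s\tau(z)$, and therefore $\tau(z)\asymp\max_j|z_j|^{1/j}$.

For $\theta\ge1$ define

$$\varrho(z)=\max\{\theta,\tau(z)\},\qquad a_\theta(z)=-e_1^\top PD_{\varrho(z)}^{-1}z,\qquad f_\theta(z)=(I+N)z+e_1a_\theta(z).$$

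Note that $a_\theta(\lambda z)=\lambda a_\theta(z)$ for $|\lambda|=1$.

These objects have a receding-horizon interpretation. The number $|z|_s^2$ is the minimum of $s^{-1}\int_0^\infty e^{t/s}|u(t)|^2dt$ subject to $z+\int_0^\infty g u\,dt=0$. So $\tau(z)$ is the shortest time scale on which a plan of unit power cancels $z$, and $a_\theta(z)$ is the first input of the optimal plan at scale $\varrho(z)$.

Fix a smooth nondecreasing $\psi\ge0$ that is constant on $[0,\frac14]$ and satisfies $\psi(s)=s$ for $s\ge\frac12$. The smoothed value is $T_\theta=\theta\,\psi(\tau/\theta)$. It equals $\tau$ where $\tau\ge\theta/2$, and is at most $\theta/2$ elsewhere.

**Lemma 3.** There are $C$, $\theta_0\ge1$ and $\gamma\in(0,\frac1{40}]$ such that the following hold for all $\theta\ge\theta_0$.

(a) The feedback satisfies

$$|a_\theta(z)|\le C\min\{1,|z|_\theta\},\qquad |a_\theta(z+z')-a_\theta(z)|\le C|z'|_\theta,$$
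$$|a_\theta(z+Nz)-a_\theta(z)|\le C\theta^{-1}\min\{1,|z|_\theta\}.$$

(b) $\tau(f_\theta(z))\le\varrho(z)-10\gamma$. If $|z|_\theta\le1$, then $|f_\theta(z)|_\theta\le(1-\frac1{4\theta})|z|_\theta$.

(c) The smoothed value satisfies

$$|T_\theta(z+z')-T_\theta(z)|\le C\min\{\theta|z'|_\theta,\ \tau(z')\},$$
$$|T_\theta(z+z')-T_\theta(z)-DT_\theta(z)z'|\le C\theta|z'|_\theta^2 .$$

*Proof.* (a) We have $a_\theta(z)=a_1(D_\theta^{-1}z)$. The continuous function $a_1$ is linear on the ellipsoid $\{\tau\le1\}$. Outside it, $a_1$ agrees with a smooth $D_s$-invariant function, whose partial derivatives in $z_j$ are $O(\tau^{-j})$. So $a_1$ is bounded and globally Lipschitz, which gives the first two bounds.

For the third, suppose first that $\tau(z)\le2\theta$. Then $|z|_\theta\le2^\beta$, and the second bound with $z'=Nz$ suffices. Otherwise put $s=\tau(z)/2>\theta$. By (5), $2^\alpha\le|z|_s\le2^\beta$, so $|z+Nz|_s\ge1$ if $\theta_0$ is large. Thus $a_\theta=a_s$ at both $z$ and $z+Nz$, and the difference is at most $C|Nz|_s\le C/\theta$.

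(b) Write $\varrho=\varrho(z)$. Then $D_\varrho^{-1}f_\theta(z)=(I+F/\varrho)D_\varrho^{-1}z$. By (4), for $\theta_0$ large,

$$|f_\theta(z)|_\varrho\le(1-\varrho^{-1}+C\varrho^{-2})^{1/2}|z|_\varrho\le\Big(1-\frac1{4\varrho}\Big)|z|_\varrho .$$

This gives the second claim. Now take $\gamma=1/(40\beta)$. Bernoulli's inequality gives $(1-10\gamma/\varrho)^\beta\ge1-1/(4\varrho)$. Since $|z|_\varrho\le1$, (5) yields $|f_\theta(z)|_{\varrho-10\gamma}\le1$, which is the first claim.

(c) We have $T_\theta(z)=\theta T_1(D_\theta^{-1}z)$. By homogeneity, the first and second partial derivatives of $\tau$ are $O(\tau^{1-j})$ and $O(\tau^{1-j-l})$. So $T_1$ has bounded first and second derivatives, which gives both bounds involving $|z'|_\theta$.

Since $T_1$ is Lipschitz and $|T_1-\tau|\le1$, we have $|\tau(z+z')-\tau(z)|\le C$ whenever $\tau(z')=1$. Scaling gives $|\tau(z+z')-\tau(z)|\le C\tau(z')$ in general. The same bound holds for $T_\theta$ because $\psi$ is Lipschitz. ∎

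## 4. The feedback and its drift

If there are no chains, take $\kappa=0$ and go to Step 3 of Section 6. Otherwise use common constants in Lemma 3 for all chains.

By the Hautus test, $[A-\lambda_iI\ \ B]$ is onto. Choose $h_i,g_i$, respecting complex conjugation, with

$$(A-\lambda_iI)h_i+Bg_i=\lambda_iv_{i1}.$$

Let $L\ge\theta_0$ be a large constant. The constants $C$ in this section do not depend on $L$. Define

$$\theta_i=L\max\Big\{1,\max_j\sigma_{ij}^{2/(2j-1)}\Big\},\qquad \kappa(x)=\sum_i g_i\,a_i(x^i). \tag{6}$$

Here $a_i,f_i,T_i,\tau_i$ are the functions of Section 3 for length $m_i$ and $\theta=\theta_i$. The map $\kappa$ is real on $\mathbb R^n$ and globally Lipschitz. It is bounded by a constant $\varepsilon_0>0$ that does not depend on the $\theta_i$. This is the $\varepsilon_0$ of our normalization.

Put $M(x)=\max_i|x^i|_{\theta_i}$, so that $M(x)\le C|x|/L$. Since $\theta_i^{2j-1}\ge L\sigma_{ij}^2$, admissible noise satisfies

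$$\mathbb E_t|w_t^i|_{\theta_i}^2\le \frac{C}{L\theta_i},\qquad \mathbb E_tM(w_t)\le \frac CL. \tag{7}$$

The input meant for one chain also disturbs the others. A bounded correction of the state removes most of this interaction. Put

$$\xi=x-\sum_ih_ia_i(x^i).$$

Lemma 3(a) gives $|\kappa(x)|+|x-\xi|\le C\min\{1,M(x)\}$. Hence $M(x-\xi)\le CM(x)/L$, and $\frac12M(x)\le M(\xi)\le2M(x)$ for large $L$. Write $M_t=M(\xi_t)$.

**Lemma 4.** In closed loop, $\xi_{t+1}^i=\lambda_if_i(\xi_t^i)+w_t^i+d_t^i$, where

$$|d_t^i|\le C\min\big\{1,\ L^{-1}\min\{1,M_t\}+M(w_t)\big\}. \tag{8}$$

*Proof.* The definition of $h_l,g_l$ gives

$$\xi_{t+1}=A\xi_t+\sum_l\lambda_lv_{l1}a_l(x_t^l)+w_t+\sum_lh_l\big(\lambda_la_l(x_t^l)-a_l(x_{t+1}^l)\big).$$

Thus

$$d_t^i=\lambda_ie_1\big(a_i(x_t^i)-a_i(\xi_t^i)\big)+\sum_lh_l^i\big(\lambda_la_l(x_t^l)-a_l(x_{t+1}^l)\big),$$

which is bounded. The first difference is at most $CM(x_t-\xi_t)\le CL^{-1}\min\{1,M_t\}$.

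For the other differences, use $x_{t+1}^l=\lambda_l(I+N)x_t^l+(B\kappa(x_t)+w_t)^l$. By Lemma 3(a), each is at most

$$C\theta_l^{-1}\min\{1,M(x_t)\}+CM(B\kappa(x_t))+CM(w_t).$$

The first two terms are at most $CL^{-1}\min\{1,M_t\}$. ∎

Let $\bar\theta=\max_i\theta_i$. Combine Lemmas 3 and 4 with $|d_t^i|_{\theta_i}\le C|d_t^i|/\theta_i$. For large $L$ this gives

$$M_{t+1}\le\begin{cases}\big(1-\frac1{8\bar\theta}\big)M_t+CM(w_t)&\text{if }M_t\le1,\\[2pt] CM_t+CM(w_t)&\text{always.}\end{cases} \tag{9}$$

Next let $X_t^i=T_i(\xi_{t+1}^i)-T_i(\lambda_if_i(\xi_t^i))$ be the deviation of the value from its planned value. By Lemma 3(c), $d_t^i$ contributes at most $C|d_t^i|$ to it. The first-order term in $w_t^i$ has conditional mean zero. So (7) and (8) give

$$\mathbb E_tX_t^i\le C\,\mathbb E_t|d_t^i|+C\theta_i\,\mathbb E_t|w_t^i|_{\theta_i}^2\le C/L .$$

Lemma 3(c) also gives $|X_t^i|\le C|d_t^i|+C\min\{\theta_i|w_t^i|_{\theta_i},\tau_i(w_t^i)\}$. Now fix $L$, depending only on $(A,B)$, so large that the preceding statements hold and

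$$\mathbb E_tX_t^i\le\gamma,\quad \mathbb E_t(X_t^i)^2\le C\theta_i,\quad |X_t^i|\le\gamma+C|w_t|,\quad |X_t^i|\le C(1+\tau_i(w_t^i)). \tag{10}$$

The last two bounds hold pathwise.

Define

$$Y_t^i=(T_i(\xi_t^i)-\theta_i+5\gamma)_+=(\tau_i(\xi_t^i)-\theta_i+5\gamma)_+ .$$

Lemma 3(b) gives $T_i(\lambda_if_i(z))\le\max\{\theta_i,T_i(z)\}-10\gamma$. Therefore

$$Y_{t+1}^i\le(Y_t^i-5\gamma+X_t^i)_+ . \tag{11}$$

In particular, the value of each chain is a strict supermartingale while it exceeds $\theta_i$. This holds for every admissible noise, whatever the other chains are doing.

**Stability without noise.** If $w\equiv0$, then (10) and (11) show that every $Y_t^i$ vanishes after finitely many steps. Then $M_t\le1$. By (9), the set $\{M(\xi)\le1\}$ is an invariant neighbourhood of the origin on which $M_t$ decays geometrically. The stable component is driven by an input of size at most $CM_t$. Hence the origin is globally asymptotically stable.

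## 5. Enclosing the ambiguity tube

We need bounds at every time, although the noise law may change adversarially. We therefore enclose the set of possible laws. Small jumps keep the law in an invariant ambiguity set. Large jumps keep it below an increasing tube.

The two computations adapt classical queueing arguments of Kingman [11] and of Kiefer and Wolfowitz [12]. Write $p\preceq p'$ if $\int\phi\,dp\le\int\phi\,dp'$ for all nondecreasing $\phi\ge0$.

**Lemma 5.** Let $q\ge2$ and $K\ge1$, and let $U_t,V_t$ be $\mathcal F_{t+1}$-measurable. The constants below depend only on $q$ and $\gamma$.

(a) Suppose $U_t\le K$, $\mathbb E_tU_t\le\gamma$ and $\mathbb E_tU_t^2\le K$. Let $Q_0=0$ and $Q_{t+1}=(Q_t-2\gamma+U_t)_+$. Then $\mathbb EQ_t^q\le CK^q$ for all $t$.

(b) Let $V$ take values in $\{0\}\cup[K,\infty)$, with $\nu:=\mathbb EV^{q+1}\le\gamma K^q$. Suppose $V_t\ge0$ and $\operatorname{Law}(V_t\mid\mathcal F_t)\preceq\operatorname{Law}(V)$. Let $R_0=0$ and $R_{t+1}=(R_t-2\gamma)_++V_t$. Then $\mathbb ER_t^q\le C\nu$ for all $t$.

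*Proof.* (a) Put $b=\gamma/(20K)$, $\phi(y)=e^{by}-1-by\ge0$ and $S=U_t-2\gamma$. Then $bS\le1$, $\mathbb E_tS\le-\gamma$ and $\mathbb E_tS^2\le10K$. Use $\phi(y_+)\le\phi(y)$, and $e^y\le1+y+y^2$ for $y\le1$. This gives

$$\mathbb E_t\phi(Q_{t+1})-\phi(Q_t)\le-b\gamma(e^{bQ_t}-1)+\tfrac{b\gamma}2e^{bQ_t}\le\tfrac{b\gamma}2\big(1-\phi(Q_t)\big).$$

So the laws of $Q_t$ never leave the set $\{p:\int\phi\,dp\le1\}$. Finally, $(by)^q\le C\phi(y)$ for $y\ge0$.

(b) Let $\bar R_t$ follow the same recursion with i.i.d. copies of $V$. If $\phi$ is nondecreasing, so is $y\mapsto\mathbb E\phi((y-2\gamma)_++V)$. Induction therefore gives

$$\operatorname{Law}(R_t)\preceq\operatorname{Law}(\bar R_t)\preceq\operatorname{Law}(\bar R_{t+1}).$$

The assumptions on $V$ imply

$$\mathbb EV\le K^{-q}\nu\le\gamma,\qquad \mathbb EV^q\le\nu,\qquad (\mathbb EV^2)^q\le(K^{1-q}\nu)^q\le\nu .$$

Put $z_t=(\bar R_t-2\gamma)_+$. Convexity and Taylor's theorem give

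$$\bar R_t^{q+1}\ge z_t^{q+1}+2\gamma(q+1)z_t^q,$$
$$(z+V)^{q+1}\le z^{q+1}+(q+1)z^qV+C(z^{q-1}V^2+V^{q+1}).$$

Take expectations and apply Young's inequality to $z_t^{q-1}\,\mathbb EV^2$:

$$\mathbb E\bar R_{t+1}^{q+1}\le\mathbb E\bar R_t^{q+1}-\gamma\,\mathbb Ez_t^q+C\nu .$$

Thus all time averages of $\mathbb Ez_t^q$ are at most $C\nu$. The sequence is nondecreasing, so every term is at most $C\nu$. Hence $\mathbb E\bar R_{t+1}^q\le2^q(\mathbb Ez_t^q+\mathbb EV^q)\le C\nu$. ∎

## 6. Proof of Theorem 1(a)

Assume $\Gamma<\infty$. By (3) and (6), $\theta_i^{q_i}\le C(1+\Gamma)$.

**Step 1: the values.** We claim that

$$\|Y_t^i\|_{L^{q_i}}\le(Y_0^i-\gamma t)_++C\Gamma^{1/q_i}. \tag{12}$$

Fix $i$ and drop it from $X,Y,q$. By the pathwise bounds in (10), there are constants $\eta>0$ and $C_1\ge1$ such that

$$X_t\le\max\{2\gamma,Z(w_t)\},\qquad Z(w)=C_1\max\Big\{1,\max_j|w_{ij}|^{1/j}\Big\}\mathbf 1_{|w|>\eta}.$$

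Let $\bar Z$ have tail $\mathbb P(\bar Z>s)=\sup_{\omega\in\Omega}\omega(Z>s)$. This function is nonincreasing and right-continuous, and it tends to zero because $\mu<\infty$. The variable $\bar Z$ takes values in $\{0\}\cup[1,\infty)$. Its tail is at most $\mu\eta^{-r}$ for $0\le s<C_1$, and at most $\sum_jH_{ij}((s/C_1)^j)$ for $s\ge C_1$. So $\mathbb E\bar Z^{q+1}\le C_2\Gamma$ for a constant $C_2$.

*Case $C_2\Gamma\le\gamma$.* Apply Lemma 5(b) with $K=1$, $V_t=Z(w_t)$ and $V=\bar Z$. Since $X_t\le2\gamma+V_t$, induction in (11) gives $Y_t\le(Y_0-\gamma t)_++R_t$. This proves (12).

*Case $C_2\Gamma>\gamma$.* Now $\theta_i\le C\Gamma^{1/q}$. Take $K=C_3\Gamma^{1/q}$, with $C_3$ so large that

$$K\ge1,\qquad K\ge\mathbb E_tX_t^2,\qquad \gamma K^q\ge C_2\Gamma .$$

Put $U_t=X_t\mathbf 1_{X_t\le K}$, $V_t=X_t\mathbf 1_{X_t>K}$ and $V=\bar Z\mathbf 1_{\bar Z>K}$. Then

$$U_t\le X_t,\qquad U_t^2\le X_t^2,\qquad V_t\le Z(w_t)\mathbf 1_{Z(w_t)>K},$$

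so both parts of Lemma 5 apply. Induction in (11) gives $Y_t\le(Y_0-\gamma t)_++Q_t+R_t$. This proves (12).

**Step 2: the chains.** We show that

$$\max_i\|x_t^i\|_{L^r}\le C\Gamma^{1/r}+\delta'_t, \tag{13}$$

where $\delta_t'\to0$, and $\delta_t'=0$ if $x_0=0$. Note that $x_0=0$ gives $M_0=0$ and $Y_0^i=0$.

If $\Gamma\ge1$, this follows from (12) and $|x_t^i|\le C+|\xi_t^i|\le C(\theta_i+Y_t^i)^{m_i}$.

If $\Gamma<1$, then $\bar\theta\le C$, so $|x_t^i|\le CM_t$. Suppose $M_t>1$, with the maximum attained at chain $i$. Then $\tau_i(\xi_t^i)>\theta_i$, so $Y_t^i>5\gamma$ and

$$M_t\le C(1+Y_t^i)^{m_i}\le C(Y_t^i)^{m_i}.$$

Both cases of (9) therefore give

$$M_{t+1}\le(1-c)M_t+C|w_t|+C\sum_i(Y_t^i)^{m_i}.$$

Take $L^r$ norms, use (12) and $\mu\le\Gamma$, and iterate. This proves (13).

**Step 3: the stable component.** It follows an exponentially stable linear recursion, whose forcing has size at most $C(|w_t|+\max_i|x_t^i|)$. By Minkowski's inequality it also satisfies a bound of the form (13). This proves Theorem 1(a). ∎

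## 7. Proof of Theorem 1(b)

Let the noise be independent, with laws in $\Omega$. At time $t$, say that $w_{t-1-k}$ and $u_{t-1-k}$ have *age* $k$.

Call a number $\ell$ *forced* if one can prescribe laws in $\Omega$ for finitely many ages so that $\mathbb E|x_t|^r\ge\ell$. This must hold for every policy, every $x_0$, every choice of the remaining laws, and every $t$ exceeding those ages.

Concatenating such finite patterns gives one sequence $(\omega_t)$ for which $\limsup_t\mathbb E|x_t|^r$ is at least the supremum $\ell^*$ of the forced numbers. It therefore suffices to bound each term of (3) by $C\ell^*$.

**The term $\mu$.** Since $w_{t-1}=x_t-\mathbb E_{t-1}x_t$, we have $\mathbb E|w_{t-1}|^r\le2^r\mathbb E|x_t|^r$. So $\mu\le2^r\ell^*$. We may now assume $\mu<\infty$.

Fix $i,j$, and write $m,q,\lambda,\sigma,H$ for the associated quantities. Let $S=(x_t)_{im}$ be the last coordinate of the chain. Noise $w$ of age $k$ contributes $\lambda^kp_w(k)$ to $S$, where

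$$p_w(k)=\sum_{l=1}^m\binom{k}{m-l}w_{il}.$$

The inputs of age less than $K$ together contribute at most $CK^m$ in absolute value.

There are $K_0\in\mathbb N$ and $c>0$ such that, for all $w$ and all integers $K\ge K_0$,

$$\frac1K\sum_{k=K}^{2K-1}|p_w(k)|\ge cK^{m-j}|w_{ij}|. \tag{14}$$

To see this, put $b_l=K^{m-l}w_{il}$. As $K\to\infty$, the left side converges to $\int_1^2\big|\sum_lb_ls^{m-l}/(m-l)!\big|\,ds$, uniformly over unit vectors $b$. This limit is a norm of $b$, which proves (14).

**The variance term.** At all ages below $2K$, use one law with $\int|w_{ij}|^2d\omega\ge\sigma^2/2$. We have

$$S-\mathbb E_{t-2K}S=\sum_{k<2K}\lambda^kp_{w_{t-1-k}}(k)+O(K^m),$$

with a deterministic bound on the error. Independence, (14) and the Cauchy–Schwarz inequality give, for $K\ge K_0$,

$$\|S\|_{L^2}\ge c\,\sigma K^{m-j+1/2}-CK^m .$$

Take $K=\lfloor c'\sigma^{2/(2j-1)}\rfloor$, with $c'$ a small constant.

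If $K\ge K_0$, the right side is at least $K^m$. Hence $\ell^*\ge cK^q\ge c\,\sigma^{2q/(2j-1)}$.

If $K<K_0$, then $\sigma\le C$. Since $2q/(2j-1)>r$, we get $\sigma^{2q/(2j-1)}\le C\sigma^r\le C\mu\le C\ell^*$.

**The tail term.** Let $\Delta_k=\mathbb E_{t-k}S-\mathbb E_{t-k-1}S$. Inputs of age at least $k$ are $\mathcal F_{t-k-1}$-measurable. Therefore

$$\Delta_k=\lambda^kp_{w_{t-1-k}}(k)+O(k^m).$$

Burkholder's square-function inequality [13], together with $r\ge2$, gives

$$\mathbb E|S|^r\ge c\,\mathbb E\Big(\sum_k|\Delta_k|^2\Big)^{r/2}\ge c\sum_k\mathbb E|\Delta_k|^r .$$

Let $C_4$ be a large constant, and let $K$ range over $K_0,2K_0,\dots,2^JK_0$. At ages in $[K,2K)$, use a law $\omega^K$ with $\omega^K(|w_{ij}|>C_4K^j)\ge\frac12H(C_4K^j)$. Jensen's inequality and (14) give

$$\begin{aligned}\sum_{k=K}^{2K-1}\mathbb E|\Delta_k|^r&\ge\int\sum_{k=K}^{2K-1}\big(|p_w(k)|-CK^m\big)_+^r\,d\omega^K\\&\ge K\int\big(cK^{m-j}|w_{ij}|-CK^m\big)_+^r\,d\omega^K\ \ge\ \tfrac12K^{q+1}H(C_4K^j).\end{aligned}$$

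Put $p=(q+1)/j$ and $s_0=C_4K_0^j$. Sum over $K$ and let $J\to\infty$. Since $H$ is nonincreasing,

$$\int_{s_0}^\infty ps^{p-1}H(s)\,ds\le C\ell^* .$$

The integral over $[0,s_0]$ is at most $C\mu$, because $H(s)\le C\mu s^{-r}$ and $p>r$. Thus $\mathbb EW_{ij}^p\le C\ell^*$. This proves Theorem 1(b). ∎

## 8. Proof of Corollary 2

1. Apply Theorem 1 with $\Omega$ a single law. For sharpness, choose $i$ with $m_i=m$ and take $w=\chi\operatorname{Re}v_{i1}$. Here $\chi$ is a symmetric scalar variable whose absolute moments are finite exactly below order $rm+1$.

2. Let $\Omega$ consist of all zero-mean laws whose $p$-th moment is at most a given positive constant. Markov's inequality gives $H_{ij}(s)=O(s^{-p})$. Symmetric three-point laws along $\operatorname{Re}v_{i1}$ show that $H_{i1}(s)\asymp s^{-p}$ for large $s$. So $\Gamma_r<\infty$ exactly when $p>rm+1$.

3. As $\varepsilon\to0$, the dominant term of (2) is the variance term with $m_i=m$ and $j=1$.

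4. The Kalman predictor $\hat x_t=\mathbb E[x_t\mid y_0,\dots,y_{t-1}]$ satisfies $\hat x_{t+1}=A\hat x_t+Bu_t+\hat w_t$. Here $\hat w_t$ is a centered Gaussian vector independent of $y_0,\dots,y_{t-1}$. By detectability, $\hat w_t$ and the Gaussian error $x_t-\hat x_t$ have uniformly bounded covariances, which do not depend on the policy. Apply Theorem 1(a) with $\Omega=\{\operatorname{Law}(\hat w_t):t\ge0\}$ and $u_t=\kappa(\hat x_t)$. ∎

## References

[1] Y. Yang, E. D. Sontag, H. J. Sussmann. Global stabilization of linear discrete-time systems with bounded feedback. *Systems Control Lett.* 30 (1997).

[2] F. Ramponi, D. Chatterjee, A. Milias-Argeitis, P. Hokayem, J. Lygeros. Attaining mean square boundedness of a marginally stable stochastic linear system with a bounded control input. *IEEE Trans. Automat. Control* 55 (2010).

[3] D. Chatterjee, F. Ramponi, P. Hokayem, J. Lygeros. On mean square boundedness of stochastic linear systems with bounded controls. *Systems Control Lett.* 61 (2012).

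[4] D. Chatterjee, J. Lygeros. Stability and performance of stochastic predictive control. arXiv:1304.2581.

[5] P. K. Mishra, D. Chatterjee, D. E. Quevedo. Output feedback stable stochastic predictive control with hard control constraints. arXiv:1802.09209.

[6] A. Ganguly, D. Chatterjee. Moment stability of stochastic processes with applications to control systems. arXiv:2206.00200.

[7] R. Pemantle, J. S. Rosenthal. Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$. *Stochastic Process. Appl.* 82 (1999).

[8] A. A. Stoorvogel, A. Saberi, S. Weiland. On stabilization of linear systems with stochastic disturbances and input saturation, *Proc. IEEE CDC* (2004); On external semi-global stochastic stabilization of linear systems with input saturation, *Proc. ACC* (2007).

[9] F. Wu, M. E. Villanueva, B. Houska. Ambiguity tube MPC. arXiv:2206.09085.

[10] V. I. Korobov. A general approach to the solution of the bounded control synthesis problem in a controllability problem. *Mat. Sb.* 109 (1979).

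[11] J. F. C. Kingman. A martingale inequality in the theory of queues. *Proc. Cambridge Philos. Soc.* 60 (1964).

[12] J. Kiefer, J. Wolfowitz. On the characteristics of the general queueing process, with applications to random walk. *Ann. Math. Statist.* 27 (1956).

[13] D. L. Burkholder. Martingale transforms. *Ann. Math. Statist.* 37 (1966).
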